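# Self-affine sets with rotations have zero Hausdorff measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a self-affine set $K\subseteq\mathbb R^d$ with Zariski dense linear parts has positive Hausdorff measure at its affinity dimension $s$. We show that if $s\le d-1$ and the products of the linear parts contain irrational rotations at the first $\lceil s\rceil$ places of the spectrum, then $\mathcal H^s(K)=0$ for every choice of translations, however well the pieces of $K$ are separated. In every dimension $d\geq 2$ this applies to almost every tuple in a nonempty open set of tuples of matrices. For $s\le1$ and norms less than $1/2$ we decide the question for almost all translations: the measure is positive exactly when every limit covector separates the first level pieces of $K$. The proofs develop the exhaustion argument that Farkas used for projections of self-similar sets.

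## 1 Introduction

### 1.1 Overview

A self-similar set that satisfies the open set condition has positive and finite Hausdorff measure in its dimension [13]. For a self-affine set $K$ the natural exponent is the affinity dimension $s$. Falconer [10] and Solomyak [20] proved that
$$\dim_H K=\min\{s,d\}$$
for almost all translations when the linear parts have norm less than $1/2$. Bárány, Hochman and Rapaport [4] proved this formula for strongly separated planar sets whose linear parts are strongly irreducible and not conformal. See [18, 14] for higher dimensions. These theorems leave open whether $\mathcal H^s(K)>0$, even for typical translations.

The known answers concern special linear parts. Peres [15] showed that Bedford–McMullen carpets with non-uniform fibres have infinite measure in their Hausdorff dimension. Rams and Simon [17] studied solenoids. The closest earlier work treats *dominated* planar systems, in which the ratio of the singular values of a product decays exponentially with its length. For these, Bárány, Käenmäki and Yu [6] characterised positivity by a projective separation condition when $s<1$. They also showed that positivity can fail on topologically large sets of translations. Bárány [3] characterised positivity by bounded projected densities when $s>1$. We know of no earlier result that decides the question for Zariski dense systems without domination.

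Our starting point is a theorem on a different problem. Eroğlu [9] showed that the projections of a planar self-similar set with an irrational rotation have zero measure in the similarity dimension. Farkas [11] extended this to higher dimensions, to smooth images and to sets with overlaps. He places the difference of two cylinders in the kernel of the projection, which makes them overlap. He then exhausts the set by disjoint copies of this configuration.

A long product of non-conformal matrices is close to a projection. We use this to run Farkas's argument *inside* a self-affine set, and conclude that the set itself is null. Two cylinders can no longer be matched in shape, because the matrices distort them differently. Instead we take an almost extremal concentration of mass and steer a definite amount of further mass onto it. Our results do not cover the range $s>d-1$.

### 1.2 Definitions and Notations

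Let $d\ge2$, $m\geq2$ and $\mathcal I=\{1,\dots,m\}$. Let $f_i(x)=A_ix+v_i$ for $i\in\mathcal I$, where $A_i\in GL_d(\mathbb R)$ and $\|A_i\|<1$. The *attractor* is the nonempty compact set $K=\bigcup_if_i(K)$. For a finite word $w$ we write $f_w$ and $A_w$ for the corresponding compositions, and $K_w=f_w(K)$. We write $[w]$ for the cylinder of $w$ in $\Sigma=\mathcal I^{\mathbb N}$, and $\Pi:\Sigma\to K$ for the coding map. Hausdorff content is denoted by $\mathcal H^s_\infty$.

Let $\alpha_1(A)\ge\dots\ge\alpha_d(A)$ be the singular values of $A$. For $0<s\le d$ put
$$l=\lceil s\rceil,\qquad k=l-1,\qquad t=s-k,$$
$$\varphi^s(A)=\alpha_1(A)\cdots\alpha_k(A)\,\alpha_l(A)^t=\|\wedge^kA\|^{1-t}\|\wedge^lA\|^t .$$
Throughout, $s$ is the *affinity dimension*, the zero of $\lim_n\frac1n\log\sum_{|w|=n}\varphi^s(A_w)$. The tuple $(A_i)$ is *Zariski dense* if the products $A_w$ are Zariski dense in $GL_d(\mathbb R)$. This holds for an open and dense set of tuples [5].

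Covectors are row vectors, and matrices act on them from the right. Let $\emptyset\neq J\subseteq\{1,\dots,d-1\}$. A *flag of type $J$* is a nested family $F=(F_j)_{j\in J}$ of spaces of covectors with $\dim F_j=j$. Let $\zeta(F_j)$ be the wedge product of an orthonormal basis of $F_j$. It is defined up to sign, and we ignore such signs.

A matrix $B$ is *$\varepsilon$-aligned* with $F$ if for each $j\in J$ there is a unit vector $\eta\in\wedge^j\mathbb R^d$ such that
$$\left\|\frac{\wedge^jB}{\|\wedge^jB\|}-\eta\otimes\zeta(F_j)\right\|<\varepsilon .$$
As $\varepsilon\to0$, this forces $\alpha_{j+1}(B)/\alpha_j(B)\to0$, and the span of the first $j$ right singular vectors of $B$ tends to $F_j$.

We call $F$ a *limit flag* if for every $\varepsilon>0$ some $A_w$ is $\varepsilon$-aligned with $F$. The set of limit flags of type $J$ is $\Theta_J$, and $\Theta$ stands for $\Theta_J$ with $J=\{k,l\}\setminus\{0\}$. A *limit covector* is a nonzero covector that spans an element of $\Theta_{\{1\}}$.

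The tuple is *$l$-saturated* if there is an $(l+1)$-dimensional space $E$ of covectors such that every flag of type $\{l-1,l\}\setminus\{0\}$ contained in $E$ is a limit flag. This replaces the dense orbit on the Grassmannian assumed in [11]. In the plane, $1$-saturation means that every nonzero covector is a limit covector.

### 1.3 Statement of results

**Theorem 1.1.** *Let $(A_i)$ be Zariski dense and $\lceil s\rceil$-saturated, where $s\le d-1$. Then $\mathcal H^s(K)=0$ for all translations $v_1,\dots,v_m$.*

Saturation can be read off from finitely many products. Order the eigenvalues of a matrix so that $|\lambda_1|\ge\dots\ge|\lambda_d|$. We say that the matrix *rotates at place $j$* if $\lambda_j=\overline{\lambda_{j+1}}\notin\mathbb R$ and no other eigenvalue has this modulus. We call it *non-resonant* if $\lambda_1^{n_1}\cdots\lambda_d^{n_d}\neq1$ for all nonzero $n\in\mathbb Z^d$. A planar contraction has both properties exactly when it is conjugate to a multiple of an irrational rotation.

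**Theorem 1.2.** *Let $(A_i)$ be Zariski dense and let $1\le l\le d-1$. Assume that for each $j\le l$ some non-resonant product $A_w$ rotates at place $j$. Then $(A_i)$ is $l$-saturated. In particular, if $s\le l$ then $\mathcal H^s(K)=0$ for all translations.*

Let $\mathcal U_l$ be the set of tuples such that for each $j\le l$ some product rotates at place $j$. This set is open, and it is nonempty by Example 7.2.

**Corollary 1.3.** *Let $l\le d-1$. For Lebesgue almost every tuple in $\mathcal U_l$ with $s\le l$ we have $\mathcal H^s(K)=0$ for all translations.*

The next corollary shows that a single non-conformal map destroys the positive measure of a self-similar set with dense rotations.

**Corollary 1.4.** *Assume that some of the maps $f_i$ are similarities whose orthogonal parts generate a group with closure containing $SO(d)$. Assume also that some $f_i$ is not a similarity. If $s\le d-1$ then $\mathcal H^s(K)=0$.*

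For $s\le1$ we can treat all Zariski dense tuples, at the cost of a null set of translations. Consider the condition
$$\xi(K_i)\cap\xi(K_j)=\emptyset\quad\text{for every limit covector $\xi$ and all $i\ne j$.}\tag{1}$$

**Theorem 1.5.** *Let $(A_i)$ be Zariski dense with $s\le1$.*

*(i) If (1) holds then $0<\mathcal H^s(K)<\infty$.*

*(ii) If $\max_i\|A_i\|<1/2$ then $\mathcal H^s(K)=0$ for Lebesgue almost every $(v_1,\dots,v_m)$ for which (1) fails.*

Part (i) is elementary, and it is known for dominated planar systems [6]. Part (ii) adapts the density point argument of Peres, Simon and Solomyak [16].

**Corollary 1.6.** *Let $(A_i)$ be Zariski dense with $s\le1$.*

*(i) Assume that every vector is annihilated by some limit covector. If $d=2$ then $\mathcal H^s(K)=0$ for all translations. If $d\geq3$ and $\max_i\|A_i\|<1/2$, this holds for almost all translations.*

*(ii) Otherwise, for every small $r>0$ there is a nonempty open set of translations for which the system with linear parts $(rA_i)$ has positive and finite measure at its affinity dimension.*

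Dominated tuples fall under (ii), by the multicone characterisation of domination [8]. Among orientation preserving planar tuples, every tuple that is not dominated lies in the closure of $\mathcal U_1$ [1]. So for generic tuples of this kind the two cases of Corollary 1.6 are distinguished by domination.

All the vanishing results rest on one proposition. A *frame* is an $l\times d$ matrix $L$ of rank $l$. Its flag $\operatorname{fl}(L)$ consists of the spans of its first $k$ rows and of all its rows. Lemma 2.3 attaches to each frame a measure $\mu_L$ on $\Sigma$ that does not depend on the translations. With $Q=(0,1)^l$, put
$$D=\sup\big\{\mu_L\{\omega:L\Pi\omega\in y+Q\}\ :\ \operatorname{fl}(L)\in\Theta,\ y\in\mathbb R^l\big\}.$$

**Proposition 1.7.** *Let $(A_i)$ be Zariski dense with $s\le d-1$. If $D=\infty$ then $\mathcal H^s(K)=0$.*

The principle that unbounded overlaps force zero measure goes back to Bandt and Graf [2] and Schief [19]. Criteria of this kind for dominated planar systems appear in [6, 3].

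## 2 Preliminaries

This section collects the algebraic facts and the measures used later. In Sections 2.2–4 we assume that $(A_i)$ is Zariski dense and that $s\le d-1$, except that Lemma 2.2 does not involve $s$. The letters $c$ and $C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

### 2.1 Zariski density

If $(A_i)$ is Zariski dense, then any finitely many nonzero polynomials are simultaneously nonzero at some $A_w$. Moreover, some $A_w$ has $d$ eigenvalues of distinct moduli [7, Chapter 6].

**Lemma 2.1.** *If $(A_i)$ is Zariski dense and $K$ is not a point, then the maps $f_w$ are Zariski dense in the affine group.*

*Proof.* Their Zariski closure $G$ is a group. The linear parts of its elements form a subgroup of finite index in $GL_d(\mathbb R)$, so they include every matrix of positive determinant. The translations in $G$ form a linear subspace invariant under all $A_i$, so this subspace is $\{0\}$ or $\mathbb R^d$.

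In the first case an element of $G$ is determined by its linear part. The element with linear part $2I$ is then central, so its unique fixed point is fixed by every $f_i$, and $K$ is a point. Hence the second case holds and $G$ is the whole affine group. $\square$

### 2.2 Limit flags

**Lemma 2.2.** *For every type $J$ the following hold.*

*(i) $\Theta_J$ is nonempty and compact, and $\Theta_JA_i\subseteq\Theta_J$ for all $i$. The closure of every orbit $\{F'A_w\}_w$ contains $\Theta_J$.*

*(ii) For $F\in\Theta_J$ and $\varepsilon>0$ there is a finite set of words such that, for every invertible $B$, the matrix $BA_w$ is $\varepsilon$-aligned with $F$ for some $w$ in this set.*

*(iii) There are a point $z\in K$ and a flag $(V_j)_{j\in J}$ of subspaces of $\mathbb R^d$, with unit Plücker vectors $\eta_j$, that have the following property. For every $F\in\Theta_J$ there are words $w_n$ with $K_{w_n}\to\{z\}$ and*
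$$\wedge^jA_{w_n}/\|\wedge^jA_{w_n}\|\to\eta_j\otimes\zeta(F_j)\qquad(j\in J).$$

*Proof.* The powers of a product with eigenvalues of distinct moduli give a limit flag. Compactness and invariance follow from the definition.

Let $F\in\Theta_J$. Choose words $u_n$ whose normalised exterior powers converge to $\eta_j'\otimes\zeta(F_j)$. Let $T_j$ be any nonzero linear maps defined on $\wedge^j\mathbb R^d$. The representations $\wedge^j$ of $GL_d(\mathbb R)$ are irreducible, so there is a word $e$ with $T_j(\wedge^jA_e)\eta_j'\ne0$ for all $j\in J$. Then
$$\frac{T_j\wedge^j(A_eA_{u_n})}{\|\wedge^jA_{u_n}\|}\longrightarrow\big(T_j(\wedge^jA_e)\eta'_j\big)\otimes\zeta(F_j)\neq0.\tag{2}$$

Taking $T_j=\zeta(F_j')$ completes (i).

For (ii), let $(T_j)$ range over the compact set of tuples of operators of norm one. By (2), each such tuple has a neighbourhood on which a single word $eu_n$ gives the required alignment. Take a finite subcover and apply it to $T_j=\wedge^jB/\|\wedge^jB\|$.

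For (iii), fix one sequence of words $w_n^0$ whose normalised exterior powers converge to rank one maps $T_j=\eta_j\otimes\zeta_j^0$. The $\eta_j$ are Plücker vectors of a limit of flags of left singular vectors. The lengths of the words tend to infinity, so along a subsequence $K_{w^0_n}$ tends to a point $z$. Now take $w_n=w_n^0eu_n$. $\square$

### 2.3 Frames and measures

For a frame $L$ let $\zeta_j(L)$ be the wedge product of its first $j$ rows, with $\zeta_0(L)=1$. Put
$$\psi(L)=|\zeta_k(L)|^{1-t}|\zeta_l(L)|^t .$$
Let $\mathcal G$ be the group of invertible $l\times l$ matrices of the form
$$g=\begin{pmatrix}g_0&0\\ h&\gamma\end{pmatrix},\qquad g_0\in GL_k(\mathbb R),\quad\gamma\in\mathbb R,$$
and put $\chi(g)=|\det g_0|\,|\gamma|^t$. Two frames have the same flag exactly when they differ by a left factor in $\mathcal G$. We have $\psi(gL)=\chi(g)\psi(L)$ and $\chi(rI)=r^s$ for $r>0$.

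If $\operatorname{fl}(L_n)\to\operatorname{fl}(L_0)$, then for large $n$ we can write
$$L_n=g_n\widehat L_n\quad\text{with } g_n\in\mathcal G\text{ and }\widehat L_n\to L_0.\tag{3}$$
Indeed, project the rows of $L_0$ orthogonally onto the corresponding members of $\operatorname{fl}(L_n)$. This construction is uniform in any extra parameter.

The construction in the next lemma follows Guivarc'h and Le Page [12]. For $Y\subseteq\Sigma$ we write $wY=\{w\omega:\omega\in Y\}$.

**Lemma 2.3.** *There are finite Borel measures $\mu$ and $\mu_L$ on $\Sigma$, depending only on the linear parts, with the following properties.*

*(i) $\mu_{gL}=\chi(g)\mu_L$ for $g\in\mathcal G$, and $\mu_L(wY)=\mu_{LA_w}(Y)$.*

*(ii) $\mu_L([w])\asymp\psi(LA_w)$ and $\mu([w])\asymp\varphi^s(A_w)$, uniformly in $L$ and $w$.*

*(iii) For every frame $L_0$ and $\varepsilon>0$ there is a measure $\kappa$ such that $\kappa\le\mu_L$ for all $L$ near $L_0$, and $(\mu_{L_0}-\kappa)(\Sigma)<\varepsilon$.*

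*Proof.* Let $V=(V_k,V_l)$ range over the flags of subspaces of $\mathbb R^d$ of dimensions $k$ and $l$, with unit Plücker vectors $\eta_k,\eta_l$. Put $\theta(A,V)=|(\wedge^kA)\eta_k|^{1-t}|(\wedge^lA)\eta_l|^t$. The Schauder–Tychonoff theorem gives a probability measure $\nu$ and $\beta>0$ such that
$$\sum_i\int\theta(A_i,V)\,u(A_iV)\,d\nu(V)=\beta\int u\,d\nu$$
for all continuous $u$. Define
$$H(L)=\int|\langle\zeta_k(L),\eta_k\rangle|^{1-t}\,|\langle\zeta_l(L),\eta_l\rangle|^t\,d\nu(V),$$
omitting the first factor if $t=1$. Then $H$ is continuous, $H(gL)=\chi(g)H(L)$, and $\sum_iH(LA_i)=\beta H(L)$.

If $H(L)=0$, then $H(LA_w)=0$ for all $w$. This is impossible, since some $w$ makes the integrand positive at a given point of the support of $\nu$. By compactness of the space of flags, $H\asymp\psi$.

Let $dL$ be the rotation invariant probability measure on frames with orthonormal rows. Then
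$$\int\psi(LA)\,dL\asymp\varphi^s(A).$$
The upper bound is immediate. For the lower bound we may take $A=\operatorname{diag}(\alpha_1,\dots,\alpha_d)$. Then $|\zeta_j(LA)|$ is at least $\alpha_1\cdots\alpha_j$ times the absolute value of the $j$th leading minor of $L$.

It follows that $\sum_{|w|=n}\varphi^s(A_w)\asymp\beta^n$, so $\beta=1$ by the definition of $s$. Hence $\mu_L([w])=H(LA_w)$ defines a measure. Put $\mu=\int\mu_L\,dL$. This proves (i) and (ii).

By homogeneity and uniform continuity of the integrand, for every $\varepsilon'>0$ we have $|H(LA)-H(L_0A)|\le\varepsilon'\varphi^s(A)$ for all $A$ and all $L$ near $L_0$. Thus $\mu_L\ge\mu_{L_0}-C\varepsilon'\mu$. The positive part of the right-hand side satisfies (iii) when $\varepsilon'$ is small. $\square$

### 2.4 Covers

**Lemma 2.4.** *We have $\mathcal H^s_\infty(K_w)\le C\mu([w])$. For $0<r<1$, the set $K$ can be covered by $Cr^{-s}$ closed sets of diameter at most $r$. In particular $\mathcal H^s(K)<\infty$.*

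*Proof.* The set $K_w$ lies in a box with sides $C\alpha_j(A_w)$. So it is covered by $C\varphi^s(A_w)\alpha_l(A_w)^{-s}$ cubes of diameter $\alpha_l(A_w)$, which gives the first claim. For the second, use the words at which $\alpha_l(A_w)$ first drops to $r$ or below. Their cylinders partition $\Sigma$, and $\alpha_l(A_w)\asymp r$ for each of them. $\square$

**Lemma 2.5.** *Let $g\in\mathcal G$ and $r=|\gamma|$. As $r\|g_0^{-1}\|\to0$ and $|hg_0^{-1}|\to0$, the set $g(Q)$ can be covered by $(1+o(1))\chi(g)r^{-s}$ axis-parallel cubes of side $(1+o(1))r$.*

*Proof.* This is trivial for $k=0$. Otherwise consider the grid cubes of side $r$ in $\mathbb R^k$ that meet $g_0((0,1)^k)$. The map $g_0^{-1}$ sends their union into an $o(1)$-neighbourhood of the unit cube. So there are at most $(1+o(1))|\det g_0|r^{-k}=(1+o(1))\chi(g)r^{-s}$ of them. Above each, the last coordinate of $g(Q)$ varies by at most $r+\sqrt k\,r|hg_0^{-1}|$. $\square$

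## 3 Proof of Proposition 1.7

We first show that a concentration of mass survives inside every well aligned cylinder. We then exhaust $\Sigma$ by disjoint copies of it, following [11, Sections 3 and 6].

Fix $M>0$. Since $D=\infty$ and $Q$ is open, there are a frame $L_0$ with $\operatorname{fl}(L_0)\in\Theta$, a point $y$, and a finite set $W$ of words of equal length such that
$$L_0(K_u)\subseteq y+Q\quad(u\in W),\qquad\sum_{u\in W}\mu_{L_0}([u])>M .$$
Let $Y=\bigcup_{u\in W}K_u$. In this section $C$ does not depend on $M$, $L_0$ or $W$.

**Lemma 3.1.** *There is $\varepsilon>0$ such that every invertible $B$ that is $\varepsilon$-aligned with $\operatorname{fl}(L_0)$ satisfies*
$$\mathcal H^s_\infty(BY)\le\frac CM\sum_{u\in W}\varphi^s(BA_u).$$

*Proof.* Write $B=U\operatorname{diag}(\alpha_1,\dots,\alpha_d)O$ with $U$ and $O$ orthogonal. As $\varepsilon\to0$, the flag of the first $l$ rows of $O$ tends to $\operatorname{fl}(L_0)$. By (3) these rows form a frame $g'L$, where $L\to L_0$ and $g'$ stays in a compact subset of $\mathcal G$. The first $l$ rows of $U^{-1}B$ therefore form the frame $gL$, where $g=\operatorname{diag}(\alpha_1,\dots,\alpha_l)g'$.

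For small $\varepsilon$ we have $L(Y)\subseteq y+Q$ and $\sum_{u\in W}\psi(LA_u)\ge M/C$. Hence
$$\sum_{u\in W}\varphi^s(BA_u)\ge\sum_{u\in W}\psi(gLA_u)\ge\chi(g)M/C.\tag{4}$$

With constants depending on $L_0$, the blocks of $g$ satisfy
$$r:=|\gamma|\asymp\alpha_l,\qquad\|g_0^{-1}\|=O(1/\alpha_k),\qquad|hg_0^{-1}|=O(\alpha_l/\alpha_k),$$
where the last two are void if $k=0$. So Lemma 2.5 applies to $g$ when $\varepsilon$ is small. The last $d-l$ coordinates of $U^{-1}BY$ vary by $O(\alpha_{l+1})=o(r)$. Thus $BY$ is covered by $2\chi(g)r^{-s}$ sets of diameter at most $Cr$. This gives $\mathcal H^s_\infty(BY)\le C\chi(g)$, and (4) finishes the proof. $\square$

*Proof of Proposition 1.7.* Call $Z=\bigcup_{u\in W}[wu]$ a *cluster* if $A_w$ is $\varepsilon$-aligned with $\operatorname{fl}(L_0)$. By Lemmas 3.1 and 2.3(ii),
$$\mathcal H^s_\infty(\Pi Z)\le \frac CM\,\mu(Z).$$

We have $\varphi^s(BA)\ge\varphi^s(B)\alpha_d(A)^s$. So by Lemma 2.2(ii) there is $\tau=\tau(M)>0$ such that every cylinder contains a cluster carrying at least a proportion $\tau$ of its $\mu$-measure.

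Remove such a cluster from $\Sigma$. What remains is a finite disjoint union of cylinders. Remove a cluster from each of them, and continue. After $n$ rounds the removed clusters are disjoint, and the remaining cylinders have total measure at most $(1-\tau)^n\mu(\Sigma)$. By Lemma 2.4,
$$\mathcal H^s_\infty(K)\le \frac CM\mu(\Sigma)+C(1-\tau)^n\mu(\Sigma).$$
Letting $n\to\infty$ and then $M\to\infty$ gives $\mathcal H^s_\infty(K)=0$. Hence $\mathcal H^s(K)=0$. $\square$

## 4 Saturated systems and Hausdorff measure

In this section we prove Theorem 1.1. We may assume that $K$ is not a point. By Proposition 1.7 it suffices to show that $D=\infty$.

The plan is to choose two points $p,q\in K$ and a family of frames whose kernels contain every vector close to $p-q$. Near $q$ there is a definite amount of mass at every scale. Near $p$ we place an almost extremal cube. A frame from the family then superimposes the two.

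Let $E$ be the space given by saturation. Let $z$, $V_j$ and $\eta_j$ be given by Lemma 2.2(iii) for $\Theta$. Fix a basis $e_1^0,\dots,e_l^0$ of $V_l$ whose first $k$ vectors span $V_k$.

**Lemma 4.1.** *There are words $a,b$ and a closed ball $N$ with the following properties. Put $p=f_a(z)$, $q=f_b(z)$ and $e_i=A_ae_i^0$. Then $N$ is centred at $\delta=p-q$ and does not contain $0$. There are frames $L_x$, depending continuously on $x\in N$, such that*

*(i) $\operatorname{fl}(L_x)\in\Theta$ and $L_xx=0$;*

*(ii) $L_x$ maps $e_1,\dots,e_l$ to the standard basis of $\mathbb R^l$;*

*(iii) $\langle\zeta_j(L_x),(\wedge^jA_b)\eta_j\rangle\ne0$ for $j=k,l$.*

*Proof.* Suppose that the pairing between $E$ and the vectors $e_1,\dots,e_l,\delta$ has nonzero determinant. Then for $x$ near $\delta$ there is a unique frame $L_x$ with rows in $E$ that satisfies (ii) and $L_xx=0$. Its flag lies in $\Theta$ by saturation.

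The determinant condition, together with (iii) at $x=\delta$, defines a Zariski open set of pairs of affine maps $(f_a,f_b)$. This set is nonempty. Indeed, we can take equal linear parts and choose them and the translations so that the determinant is nonzero, and then (iii) follows from (ii). By Lemma 2.1 the set contains a pair given by words. Finally take $N$ small. $\square$

Let $3\varrho$ be the radius of $N$. The balls $B(p,\varrho)$ and $B(q,\varrho)$ are disjoint, and differences of their points lie in $N$.

**Lemma 4.2.** *There is $c_0>0$ such that for every $0<r<1$ there is a Borel set $Y'\subseteq\Sigma$ with $\Pi Y'\subseteq B(q,\varrho)$, $\operatorname{diam}\Pi Y'\le r$, and*
$$\mu_{L_x}(Y')\ge c_0r^s\quad\text{for all }x\in N.$$

*Proof.* Fix a frame $L_*$ with flag in $\Theta$, and let $w_n$ be the words of Lemma 2.2(iii) for this flag. By Lemma 4.1(iii), $\operatorname{fl}(L_xA_{bw_n})\to\operatorname{fl}(L_*)$ uniformly in $x\in N$. By (3) we can write $L_xA_{bw_n}=g_{x,n}\widehat L_{x,n}$ with $\widehat L_{x,n}\to L_*$ uniformly.

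Fix $n$ so large that $K_{bw_n}\subseteq B(q,\varrho)$ and that, by Lemma 2.3(iii), a single nonzero measure lies below all the $\mu_{\widehat L_{x,n}}$. For this $n$ the numbers $\chi(g_{x,n})=\psi(L_xA_{bw_n})/\psi(\widehat L_{x,n})$ are bounded below on $N$. By Lemma 2.3(i) there is a nonzero measure $\kappa'$ on $[bw_n]$ with $\kappa'\le\mu_{L_x}$ for all $x\in N$.

Cover $K$ as in Lemma 2.4. The preimage in $[bw_n]$ of one of the covering sets has $\kappa'$-measure at least $c_0r^s$. $\square$

**Lemma 4.3.** *Let $0<D'<D$. There are $r_n\to0$, points $p_n\to p$, and Borel sets $Y_n\subseteq\Sigma$ with $\Pi Y_n\to\{p\}$, such that the following hold uniformly in $x\in N$.*

*(i) $L_x\Pi Y_n$ lies in the open axis-parallel cube of side $(1+o(1))r_n$ centred at $L_xp_n$.*

*(ii) $\mu_{L_x}(Y_n)\ge(D'-o(1))r_n^s$.*

*Proof.* By the definition of $D$, inner regularity and Lemma 2.3(iii), we can choose a frame $L_0$ with $F=\operatorname{fl}(L_0)\in\Theta$, a point $y$, and a measure $\kappa$ of mass at least $D'$ on a compact set $Y_0$, such that
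$$\kappa\le\mu_L\quad\text{and}\quad L\Pi Y_0\subseteq y+Q\qquad\text{for all $L$ near $L_0$.}$$
Let $w_n$ be the words of Lemma 2.2(iii) for $F$. Put $B_n=A_{aw_n}$ and $\alpha_j=\alpha_j(B_n)$. Implicit constants in this proof may depend on $L_0$.

*The weights.* For $j=k,l$, the normalised maps $\wedge^jB_n$ converge to rank one maps with image spanned by $e_1\wedge\dots\wedge e_j$. By Lemma 4.1(ii),
$$\frac{\zeta_j(L_xB_n)}{\|\wedge^jB_n\|}\longrightarrow\frac{\zeta(F_j)}{|e_1\wedge\dots\wedge e_j|}\tag{5}$$
uniformly in $x$, and the limit does not depend on $x$. So $L_xB_n=g_{x,n}\widehat L_{x,n}$, where $\widehat L_{x,n}\to L_0$ and $\chi(g_{x,n})/\chi(g_{\delta,n})\to1$ uniformly.

Write $g=g_{\delta,n}$. Let $\kappa_n$ be the image of $\chi(g)\kappa$ under $\omega\mapsto aw_n\omega$. By Lemma 2.3(i),
$$\kappa_n\le(1+o(1))\mu_{L_x}\quad(x\in N),\qquad\kappa_n(\Sigma)\ge D'\chi(g).\tag{6}$$
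The map $L_\delta\Pi$ sends the support of $\kappa_n$ into a translate of $g(Q)$.

*The choice of a cube.* By (5), $|\det g_0|\asymp\alpha_1\cdots\alpha_k$ and $|\det g|\asymp\alpha_1\cdots\alpha_l$. Hence $r_n:=|\gamma|\asymp\alpha_l$.

We check the hypotheses of Lemma 2.5 when $k\geq1$. We have $g=L_\delta B_nR_n$, where the $R_n$ are right inverses of $\widehat L_{\delta,n}$ converging to a right inverse of $L_0$. Thus
$$\|g_0^{-1}\|=\frac{\|\wedge^{k-1}g_0\|}{|\det g_0|}=O(1/\alpha_k),$$
and $r_n\|g_0^{-1}\|\to0$. The wedge product of the first $k$ columns of $R_n$ has pairing with $\zeta_k(L_0)$ tending to $1$. So $B_n$ maps their span to a $k$-plane that converges to $\operatorname{span}(e_1,\dots,e_k)$. Applying $L_\delta$, we see that the first $k$ columns of $g$ span a plane converging to $\mathbb R^k\times\{0\}$. This plane is the graph of $hg_0^{-1}$, so $hg_0^{-1}\to0$.

Lemma 2.5 and (6) now give a cube $Q_n$ of side $(1+o(1))r_n$ such that the set
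$$Y_n=\{\omega\in\operatorname{supp}\kappa_n:L_\delta\Pi\omega\in Q_n\}$$
has $\kappa_n$-measure at least $(D'-o(1))r_n^s$. This proves (ii). Also $\Pi Y_n\subseteq K_{aw_n}\to\{p\}$.

*Changing the frame.* The set $K_{aw_n}$ lies within $O(\alpha_{l+1})=o(r_n)$ of a translate of the span of the first $l$ left singular vectors of $B_n$. This span converges to $U=\operatorname{span}(e_1,\dots,e_l)$, on which $L_\delta$ is injective. Therefore $\Pi Y_n$ has diameter $O(r_n)$, and it lies within $o(r_n)$ of $y_n+U$, where $y_n$ is any of its points.

Let $p_n$ be the point of $y_n+U$ that $L_\delta$ maps to the centre of $Q_n$. Then $|p_n-y_n|=O(r_n)$, so $p_n\to p$. The frames $L_x$ are bounded and they all agree on $U$. Hence
$$L_x(y'-p_n)=L_\delta(y'-p_n)+o(r_n)$$
uniformly for $y'\in\Pi Y_n$ and $x\in N$. This proves (i). $\square$

*Proof of Theorem 1.1.* Assume that $D<\infty$. Let $\Lambda=\max\{1,\max_{x\in N}\|L_x\|\}$ and $c_1=c_0(4\Lambda)^{-s}$. Choose $0<D'<D$ with $D'+c_1>D$, and apply Lemma 4.3.

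For large $n$, take $Y_n'$ from Lemma 4.2 with $r=r_n/(4\Lambda)$, and pick $q_n\in\Pi Y_n'$. The sets $Y_n$ and $Y_n'$ are disjoint, and $x=p_n-q_n$ lies in $N$.

Since $L_xx=0$, we have $L_xq_n=L_xp_n$. So $L_x\Pi Y_n'$ lies within $r_n/4$ of $L_xp_n$. Hence $L_x\Pi(Y_n\cup Y_n')$ lies in an open cube of side $\rho_n=(1+o(1))r_n$. Using the frame $\rho_n^{-1}L_x$ in the definition of $D$, we get
$$D\ge\rho_n^{-s}\big(\mu_{L_x}(Y_n)+\mu_{L_x}(Y_n')\big)\ge D'+c_1-o(1).$$
This is a contradiction. Thus $D=\infty$, and Proposition 1.7 applies. $\square$

## 5 Rotations and saturation

Here we prove Theorem 1.2 and its two corollaries. Let $\widehat\Theta$ be the set of complete limit flags. The *$j$-pencil* of a complete flag $F$ is the circle of complete flags that differ from $F$ at most in the member of dimension $j$.

*Proof of Theorem 1.2.* Fix $j\le l$, and let $R=A_w$ be non-resonant and rotate at place $j$. Non-resonance gives a basis in which $R$ is block diagonal, with blocks of size one or two and of strictly decreasing moduli. Write $R=R_0T$, where $R_0$ is a positive scalar on each block and $T$ consists of signs and rotations. By non-resonance and Kronecker's theorem, the sequence $T^{2n}$ accumulates at every element of the torus of all rotations of the blocks of size two.

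By Zariski density, some $F\in\widehat\Theta$ has all its leading minors nonzero in this basis. Such a flag is given by the rows of an upper triangular matrix with ones on the diagonal. It follows that $FR_0^n$ converges to a flag $F^\infty$ each of whose members is a sum of leading blocks, possibly together with a line in the next block. The limit points of $FR^{2n}$ include the orbit of $F^\infty$ under the torus. Rotating only the block at places $j,j+1$ shows that $\widehat\Theta$ contains the $j$-pencil of $F^\infty$.

The flags whose $j$-pencil lies in $\widehat\Theta$ thus form a nonempty closed set, invariant under every $A_i$. By Lemma 2.2(i) this set contains $\widehat\Theta$. So for each $j\le l$ we may change the $j$-dimensional member of a complete limit flag, and the result is again a limit flag.

Take $F\in\widehat\Theta$ and $E=F_{l+1}$, where $F_d$ is the whole space. Any two complete flags of $E$ are joined by finitely many changes of one member at a time. Hence every flag of type $\{l-1,l\}\setminus\{0\}$ in $E$ is a limit flag.

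The hypothesis for $l$ implies the hypothesis for $\lceil s\rceil\le l$. So the last statement follows from Theorem 1.1. $\square$

*Proof of Corollary 1.3.* Almost every tuple has entries that are algebraically independent over $\mathbb Q$. We show that such a tuple is Zariski dense and that all its nonempty products are non-resonant. Theorem 1.2 then applies.

Fix $n$. No nonzero polynomial of degree at most $n$ vanishes on all products if and only if some minor of the table of values of the monomials on the products is nonzero. This minor is an integer polynomial in the entries of the tuple. Since Zariski dense tuples exist, one such minor is not the zero polynomial. It is therefore nonzero at our tuple.

Next fix a nonempty word $w$ and a nonzero $n\in\mathbb Z^d$. The product of $\prod_i\lambda_{\sigma(i)}(A_w)^{n_i}-1$ over all permutations $\sigma$ is a rational function of the entries, with rational coefficients. It is nonzero when all $A_i$ equal one non-resonant diagonal matrix. So it is nonzero at our tuple. $\square$

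*Proof of Corollary 1.4.* Let $G$ be the Zariski closure of the products. A closed subsemigroup of a compact group is a group, so the closed group $\mathbb R^*G$ contains $SO(d)$.

The traceless symmetric matrices form an irreducible $SO(d)$-module. So the Lie algebra of $\mathbb R^*G$ is either $\mathbb R\oplus\mathfrak{so}(d)$ or $\mathfrak{gl}(d)$. In the first case $G$ normalises $SO(d)$ and consists of similarities, contrary to the hypothesis. In the second case, taking commutators shows that $G\supseteq SL_d(\mathbb R)$. The determinant takes infinitely many values on $G$, so $G=GL_d(\mathbb R)$.

Finally, $\Theta$ is nonempty, closed and invariant under $SO(d)$, so it contains all flags. Theorem 1.1 applies. $\square$

## 6 Affinity dimension at most one

In this section $l=1$ and $k=0$. A frame is now a nonzero covector $\xi$, and $\mu_\xi([w])\asymp|\xi A_w|^s$.

*Proof of Theorem 1.5(i).* By compactness, $\operatorname{dist}(\xi K_i,\xi K_j)\ge c|\xi|$ for all limit covectors $\xi$ and all $i\ne j$. Fix a limit covector $\xi$ and an interval $I$.

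Suppose that $(\xi\Pi)^{-1}I$ contains at least two sequences, and let $w$ be the longest common prefix of all its elements. Since $\xi A_w$ is a limit covector, $|I|\ge c|\xi A_w|$. Hence
$$\mu_\xi((\xi\Pi)^{-1}I)\le\mu_\xi([w])\le C|I|^s .$$
This bound also holds in the remaining case, because $\mu_\xi$ has no atoms. The mass distribution principle gives $\mathcal H^s(\xi K)>0$, so $\mathcal H^s(K)>0$. Finiteness follows from Lemma 2.4. $\square$

*Proof of Theorem 1.5(ii).* We indicate the dependence on $v=(v_1,\dots,v_m)$, and we restrict $v$ to a fixed open ball. On this ball $\operatorname{diam}K^v\le\Delta$ for some $\Delta\geq1$.

Choose $c_1>0$ with the following property. If $\xi$ is a unit covector, $0<r<1$, and $b$ is the shortest prefix of some sequence with $|\xi A_b|\le r/(4\Delta)$, then $\mu_\xi([b])\ge c_1r^s$.

The function $D(v)$ is lower semicontinuous, and the set where (1) fails is closed. By Proposition 1.7 it suffices to show that $D(v)=\infty$ for almost every $v$ in this set. Suppose not. Then for some $D_0$ the set
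$$S=\{v:\text{(1) fails and }D_0<D(v)\le D_0+c_1/2\}$$
has positive measure. Let $v^0\in S$ be a density point of $S$.

Since $D(v^0)>D_0$, there are a limit covector $\xi_0$, an open interval $I_0$ of length one, and a finite set $W$ of words of equal length such that
$$\xi_1(K^v_u)\subseteq I_0\quad(u\in W),\qquad\sum_{u\in W}\mu_{\xi_1}([u])>D_0\tag{7}$$
for all $\xi_1$ near $\xi_0$ and all $v$ near $v^0$. Since (1) fails at $v^0$, there are a unit limit covector $\xi$ and sequences $\omega,\omega'$ with different first letters such that $\xi\Pi_{v^0}\omega=\xi\Pi_{v^0}\omega'$.

Let $\rho>0$ be small, and let $a$ be the shortest prefix of $\omega$ with $|\xi A_a|\le\rho$. By Lemma 2.2(i) and compactness of projective space, there is a word $w$ from a fixed finite list such that $\xi A_{aw}=\gamma\xi_1$, with $\xi_1$ as in (7). Then $r=|\gamma|\asymp\rho$, with constants independent of $\rho$.

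The sets $\xi(K^v_{awu})$, $u\in W$, lie in the interval
$$I(v)=\xi f^v_{aw}(0)+\gamma I_0,$$
which has length $r$. Their cylinders have total $\mu_\xi$-measure greater than $D_0r^s$.

Let $b$ be the shortest prefix of $\omega'$ with $|\xi A_b|\le r/(4\Delta)$. Let $\Phi(v)$ be $\xi\Pi_v\omega'$ minus the centre of $I(v)$. If $|\Phi(v)|<r/4$, then $\xi(K^v_b)\subseteq I(v)$. The cylinder $[b]$ is disjoint from $[a]$. So for $v$ near $v^0$,
$$|\Phi(v)|<r/4\quad\Longrightarrow\quad D(v)>D_0+c_1\quad\Longrightarrow\quad v\notin S.\tag{8}$$

The function $\Phi$ is affine, and $\Phi(v^0)=O(\rho)$. We bound its gradient as in [10, 20]. Let $i\neq j$ be the first letters of $\omega'$ and $\omega$, and let $\alpha=\max_n\|A_n\|<1/2$. Then
$$\Pi_v\omega'-f^v_{aw}(0)=v_i-v_j+\sum_{n=1}^mT_nv_n,\qquad\sum_{n=1}^m\|T_n\|\le\frac{2\alpha}{1-\alpha}.$$
One of $T_i,T_j$ has norm at most $\alpha/(1-\alpha)<1$. Hence $|\nabla\Phi|\asymp1$.

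The set where $|\Phi|<r/4$ therefore contains a ball of radius $c\rho$ inside $B(v^0,C\rho)$. By (8) this ball misses $S$. Letting $\rho\to0$ contradicts the choice of $v^0$. $\square$

*Proof of Corollary 1.6.* In case (i), some limit covector annihilates the difference of a point of $K_1$ and a point of $K_2$. So (1) always fails, and Theorem 1.5(ii) applies. If $d=2$ the tuple is $1$-saturated, and Theorem 1.1 applies.

In case (ii), compactness gives a vector $u$ with $|\xi u|\ge|\xi|$ for all limit covectors $\xi$. Scaling the matrices by $r\in(0,1)$ does not change the limit covectors and lowers the affinity dimension. It also preserves Zariski density, by the commutator argument in the proof of Corollary 1.4.

Take $v_i=iu$. The $i$th first level piece of the attractor lies within $O(r)$ of $iu$. So (1) holds for small $r$, and it persists under small changes of the translations. Now apply Theorem 1.5(i). $\square$

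## 7 Examples and questions

We end with two examples and two cases that remain open.

**Example 7.1.** Let $0<\beta\le1/5$ and
$$f_1(x)=\frac1{25}\begin{pmatrix}3&-4\\4&3\end{pmatrix}x,\qquad f_2(x)=\begin{pmatrix}1/5&0\\0&\beta\end{pmatrix}x+\begin{pmatrix}1\\0\end{pmatrix}.$$
The pieces $K_1$ and $K_2$ lie in the closed discs of radius $1/4$ about $(0,0)$ and $(1,0)$, so they are disjoint. Also $s\le\log2/\log5<1$.

For $\beta=1/5$ the set is self-similar and $\mathcal H^s(K)>0$. For every $\beta<1/5$ we have $\dim_HK=s$ by [4]. Since $\arccos(3/5)$ is an irrational multiple of $\pi$, Corollary 1.4 gives $\mathcal H^s(K)=0$.

**Example 7.2.** Let $A_1$ be block diagonal, with non-real rotation blocks at places $(1,2),(3,4),\dots$. Let $A_2$ have such blocks at places $(2,3),(4,5),\dots$. Fill the remaining places with real entries, and let the moduli of the blocks decrease strictly. Every tuple containing $A_1$ and $A_2$ lies in $\mathcal U_{d-1}$.

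Choose the norms below $1/2$ and small enough that $s<d-1$. For almost every nearby tuple and almost all translations, the attractor has Hausdorff dimension $s$ by [10, 20]. Its $\mathcal H^s$-measure is zero by Corollary 1.3.

The proof of Theorem 1.1 uses the rotations at places below $\lceil s\rceil$ only to steer the first $k$ coordinates.

**Question 7.3.** Let $1<s\le d-1$ and let $(A_i)$ be Zariski dense. Does one non-resonant product that rotates at place $\lceil s\rceil$ already force $\mathcal H^s(K)=0$?

When $s>d-1$ a frame has no kernel, and our method does not apply.

**Question 7.4.** Is there a strongly separated self-affine set with $d-1<s<d$ and $\mathcal H^s(K)>0$ whose linear parts are Zariski dense and $(d-1)$-saturated?
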